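\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbb C}
\newcommand{\Qb}{\breve{\mathbb Q}_p}
\newcommand{\fg}{\mathfrak g}
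\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title[Divisible multiples of Tate--Shafarevich groups]{Weil--Ch\^atelet divisible multiples of Tate--Shafarevich groups:\\ The exponent in Cassels' question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- Let $E$ be an elliptic curve over a number field $k$ of degree $d$. Up to an absolute constant supported at $2$ and $3$, the integer $d\prod_{p-1\mid 2d}p$ multiplies $\Sha(E/k)$ into the divisible elements of $\rH^1(k,E)$. At every prime $p\ge5$ the resulting exponent is attained.
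\end{quotation}

\setcounter{tocdepth}{1}{\scriptsize\tableofcontents}

\section{Introduction}

\noindent Let $E$ be an elliptic curve over a number field $k$ of degree $d$. Cassels asked in \cite[Problem 1.3]{Ca} whether $\Sha(E/k)$ is contained in
\[
\dv(\rH^1(k,E))=\bigcap_{n\ge1}n\rH^1(k,E).
\]
\c{C}iperiani and Stix \cite[Theorem B]{CS} proved that the $p$-primary part of this inclusion holds as soon as $p>\max\{(2^d+2^{d/2})^2,\pi(d)\}$, where $\pi(d)$ is the largest torsion prime in degree $d$. The work of Paladino, Ranieri and Viada \cite{PRV1,PRV2} lowers the bound to $(1+3^{d/2})^2$, and gives all $p\ge5$ over $\bQ$. Creutz and Lu \cite{CL} treat $p>2d+1$, $p\geq 17$, up to finitely many possible exceptions. On the other hand, Creutz \cite{Cr1,Cr2} showed that the answer over $\bQ$ can be negative for $p=2$ and $p=3$.

We determine how large the failure can be, at all primes at once. Put
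\[
D(d)=d\cdot\prod_{p\text{ odd},\ p-1\mid 2d}p .
\]

\begin{thmA}
There is an effectively computable power $C$ of $6$ such that
\[
C\cdot D(d)\cdot\Sha(E/k)\subseteq\dv(\rH^1(k,E))
\]
for every $d$, every number field $k$ of degree $d$, and every elliptic curve $E/k$.
\end{thmA}

Every prime power dividing $D(d)$ is at most $3d$, so each primary component of the failure has exponent $O(d)$. At the primes not dividing $6D(d)$, which include all $p>2d+1$, there is no failure. The second result says that no factor of $D(d)$ can be omitted.

\begin{thmB}
Let $p$ be any prime and $d_0\ge1$. For infinitely many $n\equiv1\bmod p(p-1)$ there are a number field $k$ of degree $d=nd_0$, an elliptic curve $E/k$, and an element of $\Sha(E/k)$ whose order modulo $\dv(\rH^1(k,E))$ is divisible by the $p$-part of $D(d)$.
\end{thmB}

Here $D(d)$ and $D(d_0)$ have the same $p$-part. Thus for $p\ge5$ the exponent of $p$ in Theorem~A is the best possible function of $\ord_p(d)$ and $d \bmod (p-1)$. For $p=2,3$ it is best possible up to an absolute additive constant. We do not determine the least $C$, and we do not claim that the bound is attained in each individual degree.

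\smallskip

Theorem A comes from a finer statement, which involves a single place above $p$. As in \cite{CS}, let $\rH^1_{\dv}(k,E)\supseteq\Sha(E/k)$ be the group of classes that are divisible in $\rH^1(k_v,E)$ for all places $v$. Let $G$ be the image of $\Gal_k$ in $\Aut(E_{p^\infty})$. Following Dvornicich and Zannier \cite{DZ}, let $\rH^1_{\loc}(G,E_{p^\infty})$ be the group of classes that vanish on all procyclic subgroups of $G$.

\begin{thmC}
Let $v\mid p$ be a place of $k$, and let $p^r$ be the $p$-part of its ramification index over $\bQ$. Then $\rH^1_{\loc}(G,E_{p^\infty})$ and the $p$-primary part of $\rH^1_{\dv}(k,E)/\dv(\rH^1(k,E))$ are killed by
\begin{enumerate}
\item $p^r$, if $p\ge5$ and $[k(\zeta_p):k]>2$,
\item $p^{r+1}$, if $p\ge5$,
\item $p^{r+c_0}$, with an effective absolute constant $c_0$, if $p\le3$.
\end{enumerate}
\end{thmC}

Earlier bounds for such exponents use homotheties in $G$. Lombardo and Tronto \cite{LT} obtain explicit ones over $\bQ$. In the same way, the mere existence of a multiplier depending on $d$ can be deduced from \cite{CS}, the uniform open image theorem \cite[Theorem 2.3]{CP} and the theory of complex multiplication. We use instead the quadratic form $\det$ on a Lie lattice of $G$. In \S\ref{sec:group} we bound $\rH^1_{\loc}$ by an invariant of this quadratic lattice. In \S\ref{sec:inertia} we bound the invariant by means of a Hodge--Tate period of $E$. Neither Merel's theorem nor a distinction of reduction types is needed. Theorems A and C are proved in \S\ref{sec:upper}, and Theorem B in \S\ref{sec:sharp}.

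\subsection{Notation}
We write $A_n$ for the $n$-torsion and $\Div(A)$ for the maximal divisible subgroup of an abelian group $A$. For the fixed prime $p$, let $\ord$ be the valuation of $\bC_p$ with $\ord p=1$, and put $\eps=\ord2$. The $p$-adic cyclotomic character is $\chi$. We put
\[
T=T_pE,\qquad V=T\otimes\bQ_p,\qquad W=V/T=E_{p^\infty},
\]
and $\rho:\Gal_k\to\GL(T)$ is the representation with image $G$. Endomorphisms act on $T^*=\Hom(T,\bZ_p)$ from the right. Subgroups of $\GL(T)$ are closed and cocycles are continuous.

\section{Two consequences of global duality}

Let $\Sha^i(k,-)\subseteq\rH^i(k,-)$ be the group of everywhere locally trivial classes. The Kummer sequence gives a map $\partial_n:\rH^1(k,E)\to\rH^2(k,E_{p^n})$ with kernel $p^n\rH^1(k,E)$. The next lemma is a quantitative form of the criterion used in \cite[\S4]{CS}.

\begin{lem}\label{lem:dual}
If $p^a$ kills $\rH^1_{\loc}(G,W)$, then $p^a\rH^1_{\dv}(k,E)\subseteq p^n\rH^1(k,E)$ for all $n$.
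\end{lem}

\begin{proof}
Let $\eta\in\rH^1_{\dv}(k,E)$, so that $\partial_n\eta\in\Sha^2(k,E_{p^n})$. Let $\xi\in\Sha^1(k,E_{p^n})$. By Chebotarev's theorem, $\xi$ is inflated from a class of $\Gal(k(E_{p^n})/k)$ that vanishes on all cyclic subgroups. Hence $p^a\xi$ dies in $\rH^1(k,W)$, and so already under $\iota:E_{p^n}\to E_{p^{n'}}$ for some $n'\ge n$. The Poitou--Tate pairing \cite[(8.6.7)]{NSW} is functorial, and the dual of $\iota$ sends $\partial_{n'}\eta$ to $\partial_n\eta$. Therefore
$\langle\xi,\partial_n(p^a\eta)\rangle=\langle\iota(p^a\xi),\partial_{n'}\eta\rangle=0$.
As the pairing is perfect, $\partial_n(p^a\eta)=0$.
\end{proof}

\begin{lem}\label{lem:CT}
Let $N=n+t$. Let $\mathcal F_v\subseteq\rH^1(k_v,E_{p^N})$ be self-dual local conditions, unramified for almost all $v$, with Selmer group $\rH^1_{\mathcal F}(k,E_{p^N})$. Let $\xi\in\Sha^1(k,E_{p^n})$ and $a\in\bZ$. Suppose that $a\xi$ is not in the image of $\rH^1_{\mathcal F}(k,E_{p^N})$ under $p^t:E_{p^N}\to E_{p^n}$. Then there is $\eta\in\rH^1(k,E_{p^t})$, lying in the image of $\mathcal F_v$ at every $v$, such that $a\eta$ does not lift to $\rH^1(k,E_{p^N})$.
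\end{lem}

\begin{proof}
Give the outer terms of $0\to E_{p^n}\to E_{p^N}\to E_{p^t}\to0$ the induced local conditions. By \cite[Theorem 1.3]{MS} there is a Cassels--Tate pairing between the Selmer groups of $E_{p^t}$ and of the dual of $E_{p^n}$, whose right kernel is the image in the statement. So some $\eta$ has $\langle a\eta,\xi\rangle\ne0$. Suppose that $a\eta$ lifts to a global cocycle. Then the defining formula \cite[\S3]{MS} expresses $\langle a\eta,\xi\rangle$ as a sum of invariants of cup products of local cocycles with $\xi_v$. These vanish, a contradiction.
\end{proof}

\section{Subgroups of $\GL_2$ over the $p$-adic integers}\label{sec:group}

We equip $\End(V)$ with the quadratic form $\det$ and with
\[
\langle X,Y\rangle=\det(X+Y)-\det X-\det Y=\tr X\tr Y-\tr(XY).
\]
A \textbf{framed lattice} is a Lie lattice $\fg\subseteq\End(T)$ of rank $2$ or $4$ with an orthogonal basis $Y_1,Y_2,\dots$, such that the $\delta_i=\det Y_i$ are non-zero and the $a_i=\ord\delta_i$ are non-decreasing. Put $y_i=\tr Y_i$ and $\Pi=\bQ_pY_1+\bQ_pY_2$. Let $\nu=a_2$ if $\Pi$ is isotropic and $\nu=a_3$ otherwise, where $a_3=\infty$ in rank $2$. With the convention $p^\infty=0$ we set
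\[
s_i=\max\{0,\lceil(\nu-a_i)/2\rceil\},\qquad \fn=\fn(\fg)=\bigoplus_i p^{s_i}\bZ_pY_i,
\]
\[
M(\fg)=\min\{2\ord y_1+a_2-a_1,\ \ 2\ord y_i\ (i\ge2)\}.
\]
Thus $s_1\ge s_2$, we have $s_i=0$ for $i\ge3$, and $\ord\det\ge\nu$ on $\fn$.

We call a pro-$p$ group $P\subseteq\GL(T)$ \textbf{linear} if $\fg=\log P$ is a framed lattice. For $p\le3$ we require in addition that $P\subseteq1+p^4\End(T)$ and that $p^{-4}\fg$ is a Lie lattice. This section proves the following two statements.

\begin{thm}\label{thm:group}
Let $P=\exp\fg$ be linear with $M=M(\fg)<\infty$, and let $c:P\to W$ be a cocycle that vanishes on $\exp\fn$.
\begin{enumerate}
\item $p^{s_1}c=0$.
\item If $a_1=1$, then $pc$ is a coboundary.
\item $p^{\lceil M/2\rceil+2\eps}c$ is a coboundary.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:linear}
Let $G\subseteq\GL(T)$ be a subgroup whose Lie algebra is $\End(V)$ or a Cartan subalgebra, and let $\xi\in\rH^1_{\loc}(G,W)$.
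\begin{enumerate}
\item If $p\ge5$, then every Sylow pro-$p$ subgroup $P$ of $G$ is linear. For every framing, $\fn$ is the span of the singular elements of $\fg$, and $\xi|_P$ has a representative vanishing on $\exp\fn$.
\item If $p\le3$, then $G$ has a linear subgroup $P$ of absolutely bounded index such that $2\xi|_P$ has a representative vanishing on $\exp\fn$.
\end{enumerate}
\end{prop}

\subsection{Elements with eigenvalue one}

\begin{lem}\label{lem:eigen}
Let $P\subseteq\GL(T)$ be pro-$p$, with $P\subseteq1+4\End(T)$ if $p=2$. Every class in $\rH^1_{\loc}(P,W)$ has a representative $c$ such that $2c$ vanishes on the subgroup generated by all elements with eigenvalue $1$.
\end{lem}

\begin{proof}
Write each $g\ne1$ with eigenvalue $1$ as $g=1+e_g\otimes\lambda_g$, with $e_g\in T$ primitive and $\lambda_g\in T^*$. The local condition at $g$ says that $c(g)\in(\bQ_p/\bZ_p)e_g$. Let $\Lambda$ be the span of all $\lambda_g$. By Nakayama's lemma there are such elements $g_i=1+e_i\otimes\lambda_i$ whose $\lambda_i$ form a basis of $\Lambda$. We write the argument for two of them; with fewer it is the same. As the $\lambda_i$ are independent and $W$ is divisible, we can change $c$ by a coboundary so that $c(g_1)=c(g_2)=0$.

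Since $P$ is pro-$p$, the trace $\lambda_1(e_2)\lambda_2(e_1)$ of $(g_1-1)(g_2-1)$ is divisible by $p$. Say $p\mid\lambda_1(e_2)$. Also $\det g_i\in1+2p\bZ_p$, so the powers $g_i^t$ with $t\in\bZ_p$ are exactly the elements $1+x\,e_i\otimes\lambda_i$ with $x\in\bZ_p$. It follows that, if $f\in T^*$ takes unit values on $e_1$ and $e_2$, then $fg_1^tg_2^{t'}$ runs through all of $f+\Lambda$.

Given $g$, choose such an $f$ with $\ord f(e_g)\le\eps$. For odd $p$ this is possible because $\mathbb P^1(\bF_p)$ has more than three points. For $p=2$, first arrange the values on $e_1,e_2$ and then alter $f$ by an element of $2T^*$. Now $fg\in f+\Lambda$, so there is $g'\in\langle g_1,g_2\rangle$ with $fgg'=f$. The local condition at $gg'$ gives $f(c(g))=f(c(gg'))=0$. Hence $2c(g)=0$. Finally, the zero set of a cocycle is a closed subgroup.
\end{proof}

\subsection{The singular part of a framed lattice}

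Suppose that $\Pi$ is anisotropic. As $1+4p\bZ_p$ consists of squares,
\begin{equation}\label{eq:aniso}
\ord\det(x_1Y_1+x_2Y_2)\le\min\{\ord(x_1^2\delta_1),\ord(x_2^2\delta_2)\}+2\eps .
\end{equation}
Decomposing $Z\in\fn$ along $\Pi$ and $\Pi^\perp$, we deduce for $t_1,t_2\in\bQ_p$ that
\begin{equation}\label{eq:sing}
t_1Y_1+t_2Y_2-Z\text{ singular}\quad\Longrightarrow\quad\ord t_i\ge s_i-\eps\quad(i=1,2).
\end{equation}

\begin{lem}\label{lem:lattice}
Let $\fg$ be a framed lattice and $\fn_0=\fn_0(\fg)$ the span of its singular elements.
\begin{enumerate}
\item $[\fg,\fg]\subseteq\fn$.
\item $4\fn\subseteq\fn_0\subseteq\frac12\fn$.
\item If $\fg=\log P$ with $P$ linear, then $\log$ induces a homomorphism $P\to\fg/\fn$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The trilinear form $\langle X,[Y,Z]\rangle=-\tr(X[Y,Z])$ is alternating. The coefficient $x$ of $Y_l$ in $[Y_i,Y_j]$ satisfies $2x\delta_l=\langle Y_l,[Y_i,Y_j]\rangle$. This vanishes unless $i,j,l$ are distinct. In that case permuting the indices shows that it lies in $2\delta_3\bZ_p$. So $\ord x\ge\max\{0,a_3-a_l\}\ge s_l$.

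(2) The second inclusion is clear if $\nu=a_2$, and otherwise follows from \eqref{eq:sing}. For the first we may assume $\nu<\infty$. Consider the vectors $Y_i'=p^{s_i}Y_i$, with $i\le2$ if $\Pi$ is isotropic and $i\le3$ otherwise. Their span contains a primitive singular vector $X$, because a three-dimensional space of matrices contains a non-zero matrix killing any given vector. Each $\det Y_i'$ has valuation $\nu$ or $\nu+1$, so $\ord\langle X,Y_i'\rangle\le\nu+1+\eps$ for some $i$.

For odd $p$, the vector $X$ even has a unit coordinate at some $Y_i'$ with $\ord\det Y_i'=\nu$. Indeed, if $\Pi$ is isotropic then both valuations equal $\nu$. If $\Pi$ is anisotropic and the claim fails, then the terms of valuation $\nu+1$ in $\det X=0$ cancel, against \eqref{eq:aniso}.

So for all $p$ the minimum of $\ord\langle X,Z\rangle$ over $Z\in\fn$ is at most $\nu+2\eps$. The $Z$ attaining it span $\fn$. For each of them $4Z-(4\det Z/\langle X,Z\rangle)X$ is a singular element of $\fn$, and thus $4Z\in\fn_0$.

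(3) The term of degree $j$ of the Hausdorff series has denominator at most $p^{\lfloor(j-1)/(p-1)\rfloor}$, see \cite[II \S8]{Bo}. For $p\le3$ the claim therefore follows from (1) for $p^{-4}\fg$. For $p\ge5$ we use the identity
$[X,[Y,Z]]=2\tr(XY)Z-2\tr(XZ)Y$
for traceless matrices. As $\fg$ is strictly triangular modulo $p$, it shows that brackets of length $4$ lie in $p[\fg,\fg]$. Hence brackets of length $j$ lie in $p^{\lfloor j/2\rfloor-1}[\fg,\fg]$, which absorbs the denominators.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
(1) For $p\ge5$, a pro-$p$ subgroup of $\GL(T)$ is torsion-free of dimension less than $p$. Its logarithm is therefore a Lie lattice, by \cite[Theorems A and B]{GK}. The form $\det$ is non-degenerate on $\fg=\log P$, and can be diagonalized since $p$ is odd. So $P$ is linear, and $\fn=\fn_0$ by Lemma~\ref{lem:lattice}. The logarithm of the subgroup in Lemma~\ref{lem:eigen} is a lattice too, and it contains all singular elements of $\fg$. Hence that subgroup contains $\exp\fn$.

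(2) The group $G\cap(1+p^4\End(T))$ is torsion-free of rank at most $4$. By \cite[Theorems 3.10 and 4.5]{DDMS} it has a uniform subgroup $P_1$ of effectively bounded index. Then $\fg_1=\log P_1$ is a Lie lattice. By the Jordan splitting it has a sublattice $\fg_1'\supseteq2\fg_1$ with an orthogonal basis. So $\fh=2\fg_1'$ is a framed lattice, and $P=\exp(p^6\fh)$ is linear of bounded index.

By Lemma~\ref{lem:lattice}, the lattice $\mathfrak a=p^4\fn_0(\fh)$ contains $\fn(p^6\fh)=p^6\fn(\fh)$, and $[\mathfrak a,\mathfrak a]\subseteq p^8\fn(\fh)\subseteq p^2\mathfrak a$. So $\exp\mathfrak a$ is a uniform group \cite[\S9.4]{DDMS}. It is generated by the exponentials of any generating set of $\mathfrak a$, hence by elements with eigenvalue $1$. Now apply Lemma~\ref{lem:eigen} to $P_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:group}}

The cocycle $c$ factors through the abelian group $\fg/\fn$, which is generated by $g_1=\exp Y_1$ and $g_2=\exp Y_2$. It takes values in $B=\{w\in W:\fn w=0\}$. We have $[\fg,\fg]\subseteq4\fn$ by Lemma~\ref{lem:lattice}(1), applied to $p^{-4}\fg$ if $p=2$. So the $\bZ_p$-algebra $R$ generated by $\frac12\fg$ acts on $B$ through a commutative quotient.

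For $X\in\fg$ the series $u(X)=\sum_{j\ge0}X^j/(j+1)!$ converges to a unit of $R$, by Cayley--Hamilton. Put $c_i=u(Y_i)^{-1}c(g_i)$. From $c(g_i^j)=j\,u(jY_i)c_i$ and $c(g_1g_2)=c(g_2g_1)$ we get
\begin{equation}\label{eq:rel}
p^{s_i}c_i=0,\qquad Y_1c_2=Y_2c_1.
\end{equation}
This proves (1). Moreover $ac$ is a coboundary whenever there is $w\in B$ with $ac_i=Y_iw$ for $i=1,2$. The element $w=(y_1-Y_1)c_1$ works for $a=\delta_1$, which proves (2).

For (3) we may assume, by (1), that
\begin{equation}\label{eq:big}
\nu-a_1>M+4\eps .
\end{equation}

\textit{Step 1: the identity is close to $\Pi$.} Traceless matrices satisfy $\det[X,Y]=4\det X\det Y-\tr(XY)^2$. Applied to the traceless parts of $Y_1$ and $Y_i$, $i\ge2$, this gives
\begin{equation}\label{eq:gram}
\det[Y_1,Y_i]=4\delta_1\delta_i-y_1^2\delta_i-y_i^2\delta_1 .
\end{equation}
The left side has valuation at least $\nu$. So $2\ord y_i\ge\nu-a_1>M$ for every $i\ge2$ with $a_i\ge\nu$. If $\nu=a_2$, then all terms in the definition of $M$ exceed $M$, which is absurd. Hence $\Pi$ is anisotropic, and the minimum defining $M$ is attained by one of the first two terms. By \eqref{eq:aniso},
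\[
\ord(y_1^2\delta_2+y_2^2\delta_1)\le M+a_1+2\eps<\nu .
\]
By \eqref{eq:gram} this valuation equals $\ord(4\delta_1\delta_2)$. In particular
\begin{equation}\label{eq:a2}
a_2\le M,\qquad\nu>a_1+a_2+4\eps .
\end{equation}
Decompose the identity matrix as $I+I'$ with $I\in\Pi$ and $I'\perp\Pi$. Then $I=\sum_{i\le2}(y_i/2\delta_i)Y_i$, and
$\det I'=1-\det I=\det[Y_1,Y_2]/(4\delta_1\delta_2)$
has positive valuation.

\smallskip

\textit{Step 2: a valuation on $V$.} The algebra $F=\bQ_p[Y_2Y_1^{-1}]$ is a quadratic field and $\Pi=FY_1$. So $\frac12\ord\det$ is ultrametric on $\Pi$. Let $\omega$ be a valuation on the $F$-line $V$, so that $\omega(Ax)=\frac12\ord\det A+\omega(x)$ for $A\in F$. Normalize it to have minimum $0$ on $T$, attained at a necessarily primitive vector $e$.

There is $X_0\in\Pi$ with $X_0e=e$. As $1-X_0$ is singular, $\det(I-X_0)=-\det I'$, and so $\det X_0$ is a unit. Writing $Xe=(XX_0^{-1})e$ we obtain
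\begin{equation}\label{eq:omega}
\omega(Xe)=\tfrac12\ord\det X\qquad(X\in\Pi).
\end{equation}

\textit{Step 3: conclusion.} Choose a basis $f,f'$ of $T^*$ with $f(e)=0$ and $f'(e)=1$. Replace $c$ by $2c$, so that $p^{s_i-\eps}c_i=0$; note that $s_i\ge1$ by \eqref{eq:a2}. As $\Pi$ is anisotropic, $\lambda Y_1$ and $\lambda Y_2$ are independent for every $\lambda\ne0$ in $T^*$. Taking $\lambda=f$ we find $w\in W$ and $\alpha_1,\alpha_2\in\bQ_p$ with
\[
c_i=Y_iw+\alpha_ie\qquad\text{in }W .
\]
For $Z\in\fn$ and $\lambda\ne0$ write $\lambda Z=t_1\lambda Y_1+t_2\lambda Y_2$. By \eqref{eq:sing} we have $t_ic_i=0$. Therefore
\begin{equation}\label{eq:Zw}
\lambda(Zw)=-(t_1\alpha_1+t_2\alpha_2)\lambda(e)\qquad\text{in }\bQ_p/\bZ_p .
\end{equation}
Apply this to $Z=[Y_1,Y_2]$ and $\lambda=f,f'$, and let $t_1,t_2$ be the coefficients for $f'$. The relation $Y_1c_2=Y_2c_1$ becomes
\[
(\alpha_2Y_1-\alpha_1Y_2)e-(t_1\alpha_1+t_2\alpha_2)e\in T .
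\]
Let $A=\min\{\ord\alpha_2+a_1/2,\ \ord\alpha_1+a_2/2\}$, and suppose that it is finite. By \eqref{eq:aniso} and \eqref{eq:omega}, the first term has $\omega\le A+\eps$. By \eqref{eq:sing} and \eqref{eq:a2} we have $\ord t_1>a_2/2+\eps$ and $\ord t_2>a_1/2+\eps$. So the second term has $\omega>A+\eps$. It follows that $A+\eps\ge0$.

In any case $\ord\alpha_i\ge-M/2-\eps$. For $a=p^{\lceil M/2\rceil+\eps}$ we thus have $ac_i=Y_i(aw)$, and $aw\in B$ by \eqref{eq:Zw}. Together with the factor $2$ introduced above, this proves (3). \qed

\section{The image of inertia}\label{sec:inertia}

Let $\Qb$ be the completion of the maximal unramified extension of $\bQ_p$. Let $K/\Qb$ be a finite extension containing $k_v$, and put $r'=\ord[K:\Qb]$. Put $b=1$ if $p\ge5$, and $b=4$ if $p\le3$.

\begin{prop}\label{prop:inertia}
Suppose that $\rho(\Gal_K)$ lies in a linear group $P=\exp\fg$ with $a_1\ge2b$. Then
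\[
M(\fg)\le2r'+3b-1 .
\]
\end{prop}

For $p\le3$ the condition $a_1\ge2b$ is automatic. For $p\ge5$ it only excludes $a_1=1$, and the bound reads $M(\fg)\le2r'+2$.

Put $m=r'+b$ and $L=K(\mu_{p^m})$. The index of $\chi(\Gal_K)$ in $\bZ_p^\times$ divides $[K:\Qb]$, so $\chi(\Gal_L)=1+p^m\bZ_p$. Thus $\psi=p^{-m}\log\chi$ maps $\Gal_L$ onto $\bZ_p$.

\subsection{The cyclotomic character is far from a coboundary}

For an extension $L'/\Qb$ of degree $e$ with different $\mathfrak D$, put $\fd(L')=\ord\mathfrak D-1+1/e$. For $L'\subseteq L''$ one has $\fd(L')\le\fd(L'')$ and
\begin{equation}\label{eq:trace}
\ord\Tr_{L''/L'}(x)\ge\ord x+\fd(L'')-\fd(L'),
\end{equation}
by \cite[III, Propositions 7 and 13]{SeLF}. If $L'/\Qb$ is Galois with group $H$, then by \cite[IV]{SeLF}
\begin{equation}\label{eq:int}
\fd(L')=\int_0^\infty\big(1-|H^t|^{-1}\big)\,dt .
\end{equation}

\begin{lem}\label{lem:diff}
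We have $\fd(L)<m-1+\frac1{p-1}$.
\end{lem}

\begin{proof}
The upper ramification breaks of $\Qb(\mu_{p^m})$ are at most $m-1$. By \eqref{eq:int} for the Galois closure of $L$, it suffices to show that the breaks of the Galois closure of $K$ are at most $r'+\frac1{p-1}$. We recall the classical computation with Krasner's ramification polygon.

Let $\pi$ be a uniformizer of $K$, with Eisenstein polynomial $\Phi=\sum_{j\le e}u_jX^j$ and further conjugates $\pi(1+x_i)$. The largest break is $\sum_i\ord x_i+\max_i\ord x_i$, see \cite[Appendice]{De}. Write $\Phi(\pi(1+X))=\sum_{i\ge1}\beta_iX^i$. Then
\[
i\beta_i=\sum_{j=1}^e\binom{j-1}{i-1}\,ju_j\pi^j .
\]
The non-zero terms $ju_j\pi^j$ have distinct valuations. So $\ord\beta_1\le\ord(e\pi^e)=r'+1$ and $\ord\beta_i\ge\ord\beta_1-\ord i$. As $\ord\beta_e=1$, the Newton polygon gives $\sum\ord x_i\le r'$ and $\max\ord x_i\le\max_{i\ge2}\frac{\ord i}{i-1}=\frac1{p-1}$.
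\end{proof}

The next lemma makes quantitative Tate's theorem that $\log\chi\ne0$ in $\rH^1(L,\bC_p)$.

\begin{lem}\label{lem:tate}
There is no $z\in\bC_p$ with $\ord(\sigma z-z-\psi(\sigma))\ge\frac2{p-1}$ for all $\sigma\in\Gal_L$.
\end{lem}

\begin{proof}
We may take $z$ algebraic over $L$. Put $L_n=L(\mu_{p^{m+n}})$ and $L_\infty=\bigcup L_n$. Choose a finite Galois extension $L'/L_\infty$ containing $z$, and let $\kappa>0$. By \cite[\S3.2, Proposition 9]{Ta} there is $\alpha\in L'$ of trace $1$ with $\ord\alpha\ge-\kappa$. Then $z'=\Tr_{L'/L_\infty}(\alpha z)$ lies in some $L_n$, and $\ord(z'-z)\ge\frac2{p-1}-\kappa$.

If $\psi(\sigma)=1$, then $1-\sigma z'+z'\in L_n$ has valuation at least $\frac2{p-1}-\kappa$ and trace $p^n$ over $L$. Since $\fd(L_n)\ge\fd(\Qb(\mu_{p^{m+n}}))>m+n-1-\frac1{p-1}$, inequality \eqref{eq:trace} yields $\fd(L)>m-1+\frac1{p-1}-\kappa$. For small $\kappa$ this contradicts Lemma~\ref{lem:diff}.
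\end{proof}

\subsection{Proof of Proposition \ref{prop:inertia}}

Suppose that $M(\fg)\ge2m+b$. Let $\fg'$ be the span of the $Y_i$ with $i\ge2$, so that $\ord\tr\ge m+b/2$ on $\fg'$. Since $\tr\log\rho(\sigma)=p^m\psi(\sigma)$, we must have $\ord y_1\le m$. Put $Y=(p^m/y_1)Y_1$. For $\sigma\in\Gal_L$ we then have
\[
\log\rho(\sigma)=t_\sigma Y+Z_\sigma,\qquad Z_\sigma\in\fg',\quad\ord(t_\sigma-\psi(\sigma))\ge b/2 .
\]
For $Z\in\fg'$ we have $\tr(Y^{-1}Z)=\langle Y,Z\rangle/\det Y=0$ and
\[
\ord\det(Y^{-1}Z)\ge a_2-a_1-2(m-\ord y_1)\ge b .
\]
Together with $a_1\ge2b$ and $m\ge b$, this shows that trace and determinant are integral on the $\bZ_p[\sqrt p]$-module spanned by $1$, $p^{-b}Y$ and $p^{-b/2}Y^{-1}\fg'$. By Cayley--Hamilton and its polarization, the algebra generated by this module is finite over $\bZ_p$. So it preserves a lattice in $V\otimes\bQ_p(\sqrt p)$. We obtain a valuation $\omega$ on $V$ which $Y$ raises by at least $b$, and which $Y^{-1}\fg'$ raises by at least $b/2$. Expanding the exponential gives
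\[
\rho(\sigma)-1=Y(\psi(\sigma)+A_\sigma),
\]
where $A_\sigma$ raises $\omega$ by at least $b/2$.

The Hodge--Tate decomposition $V\otimes\bC_p\cong\bC_p\oplus\bC_p(1)$, see \cite{Ta,Fo}, provides a non-zero $\Gal_K$-equivariant linear map $h:V\to\bC_p$. By compactness of $\mathbb P(V)$ there is $x\ne0$ for which $\ord h(Yx)-\omega(x)$ is minimal. Put $z_0=h(x)$ and $z_1=h(Yx)\ne0$. By minimality,
\begin{align*}
\ord(\sigma z_0-z_0-\psi(\sigma)z_1)&=\ord h(YA_\sigma x)\ge\ord z_1+b/2,\\
\ord(\sigma z_1-z_1)&=\ord h\big(Y(\psi(\sigma)+A_\sigma)Yx\big)\ge\ord z_1+b .
\end{align*}
By the second inequality and Ax's lemma \cite[Proposition 1]{Ax}, there is $a\in L$ with
\[
\ord(z_1-a)\ge\ord z_1+b-\tfrac p{(p-1)^2}\ge\ord z_1+b/2 .
\]
Then $z=z_0/a$ satisfies $\ord(\sigma z-z-\psi(\sigma))\ge b/2\ge\frac2{p-1}$ for all $\sigma$. This contradicts Lemma~\ref{lem:tate}. \qed

\section{Application to elliptic curves}\label{sec:upper}

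\subsection{Proof of Theorem C}
By Lemma~\ref{lem:dual} it suffices to bound the order of a class $\xi\in\rH^1_{\loc}(G,W)$. Serre's open image theorem and the theory of complex multiplication \cite{Se} show that Proposition~\ref{prop:linear} applies to $G$.

\smallskip

(2) Let $P$ be a Sylow pro-$p$ subgroup of $G$ containing the image of wild inertia at $v$. Restriction to $P$ is injective on $\rH^1(G,W)$. There is a finite tame extension $K$ of $k_v\Qb$ with $\rho(\Gal_K)\subseteq P$, and it has $r'=r$. If $a_1=1$, then $p\xi=0$ by Theorem~\ref{thm:group}(2). Otherwise $M(\fg)\le2r+2$ by Proposition~\ref{prop:inertia}, and $p^{r+1}\xi=0$ by Theorem~\ref{thm:group}(3).

\smallskip

(3) Take $P$ as in Proposition~\ref{prop:linear}(2). There is an extension $K$ of $k_v\Qb$ of degree at most $[G:P]$ with $\rho(\Gal_K)\subseteq P$, so $r'-r$ is bounded. By Proposition~\ref{prop:inertia} and Theorem~\ref{thm:group}(3), the class $\xi$ is killed by $2[G:P]\,p^{r'+8}$.

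\smallskip

(1) Let $\bar G$ be the image of $G$ in $\GL_2(\bF_p)$. If $\bar G$ contains a scalar other than $1$, then $G$ contains its Teichm\"uller lift and $\rH^1(G,W)=0$. Assume that it does not. Then $\bar G$ contains neither $\SL_2(\bF_p)$ nor a Klein four-group, since both contain $-1$. Further, a traceless $g\in\bar G$ has $g^2=-\det g$ and hence $\det g=-1$. An element $g\in\bar G$ of a non-split Cartan subgroup has $g^{p+1}=\det g$ and hence $\det g=1$. Since $\det\bar G$ has order greater than $2$, Dickson's classification \cite[\S2]{Se} leaves only the case that $\bar G$ lies in a Borel subgroup.

So $G=P\rtimes\langle\tau\rangle$, with $P$ as in (2) and $\tau$ diagonal of order dividing $p-1$. By what was just said, the ratio of the eigenvalues of $\tau$ is not $\pm1$. Conjugation by $\tau$ therefore splits $\fg=\mathfrak t\oplus\mathfrak u^+\oplus\mathfrak u^-$ into its diagonal and strictly triangular parts. The sum $\mathfrak u=\mathfrak u^+\oplus\mathfrak u^-$ is orthogonal to $\mathfrak t$ and contained in $\fn$. Choose the framing to consist of vectors of $\mathfrak t$ and of $\mathfrak u$. By Theorem~\ref{thm:group}(1) it suffices to show that $s_1\le r$.

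Suppose that $s_1\ge r+1$. Then $Y_1\notin\fn$, so $Y_1=\diag(\alpha,\beta)$ with $\alpha,\beta\in p\bZ_p$. In particular $a_1\ge2$ and $\ord y_1\ge1$. Either $Y_2\in\mathfrak t$ and $\Pi$ is isotropic, or $Y_2\in\fn$. In both cases $\nu=a_2$, and so $a_2-a_1\ge2r+1$. The other basis vector in $\mathfrak t$ is $x\diag(\alpha,-\beta)$ with $2\ord x\ge a_2-a_1$. Its trace thus has valuation at least $r+2$. The vectors in $\mathfrak u$ are traceless. Hence $M(\fg)\ge2r+3$, against Proposition~\ref{prop:inertia}. \qed

\subsection{Proof of Theorem A}
Since $d=\sum_{v\mid p}e_vf_v$, some place $v\mid p$ has $\ord e_v\le\ord d$. If $[k(\zeta_p):k]\le2$, then $p-1$ divides $2d$. The group $\rH^1(k,E)$ is torsion, so Theorem C for all $p$ gives Theorem A with $C=6^{c_0}$. The same holds with $\rH^1_{\dv}(k,E)$ in place of $\Sha(E/k)$. \qed

\section{Examples attaining the bound}\label{sec:sharp}

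We now prove Theorem B. We first realize a class of the right order in $\Sha^1(k_1,E_{0,p^n})$ for some curve $E_0/k_1$. This does not suffice, because the class may be divisible in the Selmer group, and then it pairs trivially with $\Sha(E_0/k_1)$. In that case we change the Selmer condition at one prime, in the manner of \cite{MR}. We then realize the new condition by a congruent elliptic curve over an extension of degree prime to $p$.

\subsection{Two families of groups}
Let $r=\ord d_0$. We may assume that $p\mid D(d_0)$. Let $e_1,e_2$ be the standard basis of $T=\bZ_p^2$, and write matrices as $g=1+(x_{ij})$.

\smallskip

\textit{Case I: $p-1\nmid2d_0$.} Here $p\ge5$ and $r\ge1$. Put $q=p^r$, and let $P$ be defined by
\[
x_{11}\in p\bZ_p,\quad x_{12}\in q\bZ_p,\quad x_{21}\in pq^2\bZ_p,\quad x_{22}\equiv\tfrac qp\log(1+x_{11})\bmod q^2 .
\]
Put $c(g)=q^{-2}x_{22}e_2\in W$, $\Delta=\{\diag(\zeta,1):\zeta^{p-1}=1\}$ and $d_*=p^r$. Groups of this kind occur in \cite{Ra,AP}.

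\smallskip

\textit{Case II: $p-1\mid2d_0$.} Put $q=p^{r+1}$, so that $q\ge4$ if $p=2$. Let $P$ be defined by
\[
x_{11},x_{12}\in q\bZ_p,\quad x_{21}\equiv x_{12}\bmod q^2,\quad x_{22}\equiv\tfrac12x_{12}^2\bmod q^3 .
\]
Put $c(g)=q^{-2}x_{12}e_2\in W$. For odd $p$ put $\Delta=\langle\diag(1,-1)\rangle$ and $d_*=p^r(p-1)/2$. For $p=2$ put $\Delta=1$ and $d_*=2^r$.

\smallskip

In both cases, multiplying matrices shows that $P$ is an open subgroup of $1+2p\End(T)$ normalized by $\Delta$, and that $c:P\to W^P$ is a $\Delta$-equivariant homomorphism. Thus $c$ extends to a cocycle on $G=P\rtimes\Delta$ vanishing on $\Delta$. Let $\xi$ be its class and $p^s$ the order of $\xi$. The group $G\cap\SL(T)$ lies in $P$, so it is pro-$p$ and torsion-free. Also $\pm G$ contains $\diag(u,1)$ for all $u$ in a subgroup of index $d_*$ in $\bZ_p^\times$.

\begin{lem}\label{lem:ex}
The cocycle $c$ vanishes on all elements of $P$ with eigenvalue $1$, and $p^s$ is divisible by the $p$-part of $D(d_0)$.
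\end{lem}

\begin{proof}
Let $c(g)\ne0$. In Case I we have $\ord x_{22}<2r$ and $\ord x_{11}\le r$, so $\ord(x_{11}x_{22})<\ord(x_{12}x_{21})$. In Case II we have $\ord x_{21}=\ord x_{12}<2\ord q$, so $\ord(x_{12}x_{21})<\ord(x_{11}x_{22})$. Thus $\det(g-1)\ne0$.

Suppose that $jc$ is the coboundary of $w_1e_1+w_2e_2\in W$. In Case I, the upper triangular unipotent element with $x_{12}=q$ gives $qw_2=0$. Then $\diag(\exp p,1+q)$ gives $q\mid j$. In Case II, the upper triangular unipotent element with $x_{12}=q^2$ gives $q^2w_2=0$, and $\diag(1+q,1)$ gives $qw_1=0$. Then the element with $x_{11}=0$, $x_{12}=x_{21}=q$, $x_{22}=q^2/2$ gives $q\mid2j$.
\end{proof}

The quotient $d_0/d_*$ is an integer prime to $p$. By corestriction, an extension of degree prime to $p$ preserves the order of a $p$-primary class modulo divisible elements. So it suffices to find an element of $\Sha$ whose order modulo $\dv$ is divisible by $p^s$, over fields of degree $nd_*$ with $n\equiv1\bmod p(p-1)$ arbitrarily large.

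\subsection{A generic point of the modular curve}
For the facts on modular curves used below see \cite{DR}. Let $U_G$ be the open modular curve of level $G$, viewed as a connected curve over $\bQ$. It carries a universal elliptic curve with surjective monodromy $\pi_1(U_G)\to G$. Galois acts on the Tate curve through $\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$, so $U_G$ has a cusp whose degree over $\bQ$ divides $d_*$.

Let $\pi^{(p)}$ be the maximal pro-$p$ quotient of the geometric fundamental group of $U_G$. Let $\Gamma$ be the image of
\[
\pi_1(U_G)\longrightarrow G\times\Aut(\pi^{(p)}).
\]
It is virtually pro-$p$ by \cite[Theorem 5.6]{DDMS}. It is also finitely generated. Indeed, the geometric fundamental group is finitely generated, and the quotient of $\Gamma$ by its image belongs to a virtually pro-$p$ extension of a number field. That extension is unramified almost everywhere, by Grothendieck's specialization theorem. So the Frattini subgroup of $\Gamma$ is open, and Hilbert's irreducibility theorem applies to $\Gamma$ as in \cite[\S10.6]{SeMW}.

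For large $n_1\equiv1\bmod p(p-1)$, choose a function whose only pole is the cusp above and whose polar divisor has degree $n_1d_*$ over $\bQ$. Its fibre over a suitable $p$-adically large rational number is a closed point $x_0$ of $U_G$ with the following properties:
\begin{itemize}
\item its residue field $k_1$ has degree $n_1d_*$,
\item the corresponding curve $E_0/k_1$ is potentially multiplicative at all places above $p$,
\item the map $\Gal_{k_1}\to\Gamma$ is surjective.
\end{itemize}
Let $k_\Gamma$ be the fixed field of the kernel of this map. We identify $T_pE_0$ with $T$ and regard $\xi$ as an element of $\rH^1(k_1,W)$.

\begin{lem}\label{lem:generic}
\begin{enumerate}
\item For large $n$, the cocycle $c$ defines a class in $\Sha^1(k_1,E_{0,p^n})$.
\item The restriction $\rH^1(k_1,V)\to\Hom(\Gal_{k_\Gamma},V)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $[G:P]$ is prime to $p$, it suffices to consider $H=\rho(\Gal_{k_{1,v}})\cap P$ for each place $v$. For archimedean $v$ this group is trivial. If $v$ is potentially multiplicative, then $H$ acts on a primitive covector through $\pm1$, hence trivially. So $c|_H=0$ by Lemma~\ref{lem:ex}. At the remaining places $v\nmid p$, and inertia has finite image in $G\cap\SL(T)$. This image is trivial, so $H$ is generated by one element $g$. On the compact subset of $P$ where $c\ne0$, the function $\ord\det(g-1)$ is bounded by Lemma~\ref{lem:ex}. So $c(g)\in(g-1)E_{0,p^n}$ for an $n$ independent of $v$.

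(2) The kernel is $\rH^1(\Gamma,V)\subseteq\rH^1(U_G,V)$. The local system $V$ has no geometric invariants. Its geometric $\rH^1$ has Hodge--Tate weights $1$ and $-1$ only, by Faltings' Eichler--Shimura decomposition in weight $3$, see \cite{Fa}. So this space has no Galois invariants, and $\rH^1(U_G,V)=0$.
\end{proof}

Fix $n$ as in (1). For $N$ with $1+p^N\End(T)\subseteq G$, let $U/k_1$ be the curve classifying elliptic curves $E$ with a symplectic isomorphism $E_{p^N}\cong E_{0,p^N}$. Let $X$ be its smooth compactification and $Z=X\setminus U$. We write $x_0\in U(k_1)$ also for the point given by $E_0$.

The geometric cusps correspond, Galois equivariantly, to the surjections $f:E_{0,p^N}\to\bZ/p^N$ up to sign. Here $\ker f$ is the subgroup $\mu_{p^N}$ of the Tate curve. Let $\infty$ be the cusp given by the second coordinate, whose kernel is the line of $e_1$. Let $J$ be the generalized Jacobian of $X$ whose modulus is the sum of the other cusps.

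\begin{lem}\label{lem:jac}
The class $[\infty]-[x_0]$ lies in $p^NJ(k_\Gamma)$.
\end{lem}

\begin{proof}
We work over $k_\Gamma$, where $E_{0,p^N}$ is constant. Pull back the isogeny $p^N:J\to J$ along $x\mapsto[x]-[x_0]$. This gives a geometrically connected \'etale cover of $U\cup\{\infty\}$ with a rational point above $x_0$. Let $U'$ be its part above $U$.

Geometrically, $U'\to U\to U_G$ is a composite of two Galois covers of $p$-power degree. So the geometric pro-$p$ fundamental group of $U'$ is an open subgroup of $\pi^{(p)}$, compatibly with the Galois actions defined by the base points. Hence $\Gal_{k_\Gamma}$ acts trivially on the geometric $\rH_1(U',\bZ_p)$. It also acts trivially on $\bZ_p(1)$. As $U'$ has at least three punctures, their inertia maps $\bZ_p(1)\to\rH_1(U',\bZ_p)$ are pairwise distinct. So all punctures are rational over $k_\Gamma$, and in particular those above $\infty$ are.
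\end{proof}

\subsection{An auxiliary prime}
Let $\Sel\subseteq\rH^1(k_1,W)$ be the $p^\infty$-Selmer group of $E_0$. The class $\xi_1=p^{s-1}\xi\in\Sel$ has order $p$. For $N=n+t$ and $\eta\in\rH^1(k_1,E_{0,p^t})$, the obstruction to lifting $\eta$ to $\rH^1(k_1,E_{0,p^N})$ is $\partial_n$ of the image of $\eta$ in $\rH^1(k_1,E_0)$.

Suppose first that $\xi_1\notin\Div(\Sel)$. Then $\xi_1\notin p^t\Sel$ for large $t$. Lemma~\ref{lem:CT} with the Kummer conditions gives an element $\eta$ of $\Sha(E_0/k_1)_{p^t}$ with $\partial_n(p^{s-1}\eta)\ne0$, and we are done.

From now on let $\xi_1\in\Div(\Sel)=\Lambda\otimes\bQ_p/\bZ_p$, where $\Lambda\subseteq\rH^1(k_1,T)$ is the compact Selmer group. Write $\xi_1=Q/p$ with $Q\in\Lambda$, and choose a linear map $\beta:\Lambda\to\bZ_p$ with $\beta(Q)=1$. Since $V$ is absolutely irreducible, Lemma~\ref{lem:generic}(2) shows that the evaluation map $\Gal_{k_\Gamma}\to\Hom(\Lambda,T)$ has open image. So there are $j\ge0$ and $\gamma\in\Gal_{k_\Gamma}$ with
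\[
Q'(\gamma)=p^j\beta(Q')e_2\qquad\text{for all }Q'\in\Lambda .
\]
Let $p^{j'}$ kill $\Sel/\Div(\Sel)$ and $E_0(k_1)_{p^\infty}$. Fix a large $t\ge2j+j'$, and put $N=n+t$. Let $S$ be a finite set of places of $k_1$ containing the archimedean places, those above $p$, and the bad places of $E_0$. Over the ring $\mathfrak o_S$ of $S$-integers, $X$ has a smooth projective model in which $Z$ is \'etale and disjoint from $x_0$.

By Chebotarev's theorem there is a prime $\fl\notin S$ with a Frobenius element $\Frob$ so close to $\gamma$ that the following hold, the last by Lemma~\ref{lem:jac}:
\begin{enumerate}
\item[(a)] $\Frob$ fixes $E_{0,p^{2N}}$,
\item[(b)] $Q'(\Frob)\equiv p^j\beta(Q')e_2\bmod p^N$ for all $Q'\in\Lambda$,
\item[(c)] $[\infty]-[x_0]\in p^tJ(\bF_{\fl})$.
\end{enumerate}
By (a), the classes in $\rH^1(k_{1,\fl},E_{0,p^N})$ are homomorphisms. Let $\mathcal F_{\fl}$ consist of those with values in the line of $e_1$. At all other places let $\mathcal F_v$ be the Kummer condition. These conditions are self-dual.

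\begin{lem}\label{lem:eta}
There is $\eta\in\rH^1(k_1,E_{0,p^t})$ which satisfies the Kummer condition away from $\fl$, which at $\fl$ takes values in the line of $e_1$, and for which $p^{s-1}\eta$ does not lift to $\rH^1(k_1,E_{0,p^N})$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:CT} it suffices to exclude a class $z\in\rH^1_{\mathcal F}(k_1,E_{0,p^N})$ with $p^tz=\xi_1$ in $\rH^1(k_1,W)$. Apply global reciprocity to the cup product of such a $z$ with $Q/p^N$. Only $\fl$ can contribute. So the values of $z$ on inertia at $\fl$, which lie in the line of $e_1$, are orthogonal to $p^{j-N}e_2$ under the Weil pairing. Hence $p^jz$ is unramified at $\fl$ and maps into $\Sel$.

Therefore $p^{j+j'}z=Q'/p^i$ in $\rH^1(k_1,W)$, where $i=t-j-j'+1$ and $Q'\in\Lambda$ satisfies $Q'/p=Q/p$. In particular $\beta(Q')$ is a unit. Represent both sides by cocycles with values in $E_{0,p^N}$. They differ by the coboundary of a point $w$ with $p^Nw$ rational, so $w\in E_{0,p^{2N}}$. By (a) they agree at $\Frob$. By (b), $p^{j-i}\beta(Q')e_2\in W$ then lies in the line of $e_1$. This forces $i\le j$, contrary to the choice of $t$.
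\end{proof}

\subsection{Proof of Theorem B}
We construct a closed point $x$ of $U$, of degree $n_2\equiv1\bmod p(p-1)$ over $k_1$, such that $\eta$ lies in the Selmer group of the corresponding curve $E$ over $k=k_1(x)$. This finishes the proof. Indeed, the obstruction to lifting $p^{s-1}\eta$ stays non-zero over $k$, since $p\nmid n_2$. So the image of $\eta$ in $\Sha(E/k)$ satisfies $\partial_n(p^{s-1}\eta)\ne0$, and $[k:\bQ]=n_1n_2d_*$.

The point $x$ will be the zero divisor of a section $\varphi\in\rH^0(X,\mathcal O(n_2x_0))$ with prescribed values at the cusps. This is a version of Salberger's device \cite{Sa}.

\smallskip

\textit{Step 1: harmless primes.} Let $z$ be a closed point of $Z$ with residue field $F_z$. Its surjection $\pm f$ maps $\eta$ to a class $\eta_z\in\rH^1(F_z,\bZ/p^t(\theta_z))$, where $\theta_z$ is a character of order at most $2$. For $p=2$ it is trivial, as $G\equiv1\bmod4$. Call a prime of $F_z$ outside $S$ \emph{harmless} if $\eta_z$ vanishes locally at it. The prime above $\fl$ defined by $\infty$ is harmless, by Lemma~\ref{lem:eta}.

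Suppose that a point of $U$ over a local field reduces to a harmless prime of $Z$. Its elliptic curve is then uniformized by a one-dimensional torus, and $\eta$ comes from the $p^t$-torsion of this torus. The $\rH^1$ of the torus is killed by $2$, and it vanishes for $p=2$, where the torus is split. So $\eta$ satisfies the Kummer condition at such a point.

\smallskip

\textit{Step 2: local sections.} By (c) we can write $[\infty]-[x_0]=-p^tR$ with $R\in J(\bF_{\fl})$. Let $m$ be a large multiple of $p-1$. By Chebotarev's theorem for function fields, there is a closed point $y$ of $U_{\bF_{\fl}}$ of degree $m$ with $[y]-m[x_0]=R$. Put $n_2=1+p^tm$. Then $\infty+p^ty-n_2x_0$ is the divisor of a function that equals $1$ at all cusps other than $\infty$.

Lift this function to a section $\varphi_{\fl}$ of $\mathcal O(n_2x_0)$ over the completion of $\mathfrak o_S$ at $\fl$. By adding a constant divisible by $\fl$, we arrange that $\varphi_{\fl}(\infty)\ne0$ and that $\varphi_{\fl}$ is not in the square of the maximal ideal at $y$. Every section close to $\varphi_{\fl}$ then has a single zero reducing to $y$, and this zero has ramification index $p^t$.

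For the finite places $v\in S$ choose sections $\varphi_v$ over $k_{1,v}$ close to the constant $1$. Their values on $Z$ are $p^t$-th powers, and their zeros are close to $x_0$. The class $\eta$ defines a torsor under the universal elliptic curve over $U$, which has a $k_{1,v}$-point above $x_0$. Apply the implicit function theorem over the finitely many extensions of $k_{1,v}$ of degree at most $n_2$. It shows that $\eta$ satisfies the Kummer condition at all zeros of all sections close to $\varphi_v$.

At one of these places we also make the zero divisor of $\varphi_v$ a single reduced closed point. For this take $\varphi_v=1+a\varphi'$, where $\varphi'$ has a pole of order $n_2$ at $x_0$ with leading coefficient $1$, and $a$ is small with normalized valuation prime to $n_2$. By Krasner's lemma this is an open condition.

\smallskip

\textit{Step 3: values at the cusps.} We claim that each $F_z^\times$ contains an element $a_z$ that is as close as we like to $\varphi_v(z)$ above all finite $v\in S\cup\{\fl\}$, and whose divisor away from these places is an effective sum of harmless primes.

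Choose $b_z\in F_z^\times$ with the required approximations. Let $\mathfrak b$ be its divisor away from $S\cup\{\fl\}$. Fix a ray class group of $F_z$ with a large modulus supported above $S\cup\{\fl\}$, including the real places. This group is finite, so it suffices to show that $\mathfrak b$ lies in the subgroup generated by harmless primes.

If $\theta_z\ne1$, then $p$ is odd, and all primes outside the modulus that are inert for $\theta_z$ are harmless. They generate the ray class group. If $\theta_z=1$, then $\eta_z$ is a character of the ray class group, and the harmless primes represent its kernel. Now $b_z$ is a local $p^t$-th power at all places above $S\cup\{\fl\}$, except for the prime defined by $\infty$, where $\eta_z$ vanishes. For the archimedean places note that $k_1$ is totally imaginary if $p=2$. So $\eta_z(\mathfrak b)=0$ by Artin reciprocity. This proves the claim.

\smallskip

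\textit{Step 4: the global section.} As $n_2$ is large, restriction of sections of $\mathcal O(n_2x_0)$ to $Z$ is surjective over $\mathfrak o_S$. Apply strong approximation, away from the archimedean places, to its kernel. We get an $S$-integral section $\varphi$ with $\varphi|_Z=(a_z)$ that is close to $\varphi_v$ for all finite $v\in S\cup\{\fl\}$. Its zero divisor is a closed point $x\in U$ of degree $n_2$.

Let $w$ be a place of $k=k_1(x)$. If $w$ is archimedean there is no condition. If $w$ is a finite place above $S$, then $\eta$ satisfies the Kummer condition by Step 2. Now let $w$ lie outside $S$. If $x$ reduces to a cusp at $w$, then the corresponding prime of $Z$ divides some $a_z$. This prime is harmless, so Step 1 applies. Otherwise $E$ has good reduction at $w$, and we need $\eta$ to be unramified there. This is clear for $w\nmid\fl$. For $w\mid\fl$ the point $x$ reduces to $y$, and the ramification index $p^t$ kills the tame ramification of $\eta$.

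Thus $\eta$ lies in the Selmer group of $E/k$, and Theorem B follows. \qed

\end{document}
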